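\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CC{{\mathscr C}}
\def\CE{{\mathscr E}}
\def\CG{{\mathscr G}}
\def\CI{{\mathscr I}}
\def\CO{{\mathscr O}}
\def\CU{{\mathscr U}}
\def\CV{{\mathscr V}}
\def\CW{{\mathscr W}}
\def\CX{{\mathscr X}}
\newcommand{\ox}{\otimes}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Caten}{\mathrm{Caten}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\phi}{\varphi}

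\begin{document}

\title{Hopf base change without cocontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CG$ be a comonad, in the tricategory $\Caten$, on a locally cocomplete bicategory $\CV$. Nikoli\'c and Street proved that, if $\CG$ is Hopf and locally cocontinuous, then the induced comonad $\wt\CG$ on enriched modules is Hopf, so that base change from $\CV^\CG$ to $\CV$ creates left extensions and Cauchy modules.

We show that cocontinuity is necessary for $\wt\CG$ to be Hopf but not for creation. For any Hopf $\CG$, a left extension of modules is created precisely when it is a retract of a coalgebra. We deduce that base change creates all left extensions and left liftings for \emph{every} Hopf comonad on a large class of abelian bases. The class includes chain complexes, comodules over Hopf algebras, quasi-coherent sheaves on quasi-compact stacks with affine diagonal, and sheaves on compact Hausdorff spaces.

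Some condition on the base is needed. We construct a left exact, idempotent, symmetric Hopf comonad on a category of group representations, and a bimodule which has no adjoint but becomes invertible after base change.
\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18D20; 18C15; 18N10; 16T05}\\
{\small\emph{Key words and phrases:} Hopf comonad; change of base; extension creation; Cauchy module; projection formula.}

\tableofcontents

\section*{Introduction}

Many bases for enrichment are categories $\CC^G$ of coalgebras for a monoidal comonad $G$ on a simpler base $\CC$. Chain complexes are obtained in this way from graded abelian groups, and representations of an affine group scheme from vector spaces. One would like to recognise the weights for absolute colimits, which are the Cauchy modules \cite{Law,St}, after forgetting the coactions. For the case of chain complexes see \cite{NST}.

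Nikoli\'c and Street \cite{NS} treat this question for a comonad $\CG$ on a locally cocomplete bicategory $\CV$ in the tricategory $\Caten$ of \cite{KLSS}. They prove that the base change pseudofunctor $\wt\CU$, from $\CV^\CG$-modules to $\CV$-modules, is comonadic. Their final theorem \cite[Theorem 9.1]{NS} says that its comonad $\wt\CG$ is Hopf if $\CG$ is Hopf and locally cocontinuous. By \cite[Theorem 8.1]{NS}, $\wt\CU$ then creates left extensions, and in particular Cauchy modules. Cocontinuity is a real restriction. It fails for the comonad taking a complex of vector spaces to its cycles, and for the invariants of a normal subgroup which is not linearly reductive, although both are Hopf. We investigate what happens without it, and obtain four results.

The first, Theorem~\ref{thm:criterion}, is a necessary and sufficient condition for a left extension to be created: it should be a retract of a coalgebra. The comonad need only be pre-Hopf, in the sense of \cite{BLV}. The construction of the coaction is taken from \cite[Theorem 8.1]{NS}, which builds on \cite{BLV,CLS}; a local sufficient condition appears in \cite[Remark 8.2]{NS}.

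The second, Theorem~\ref{thm:converse}, is that $\wt\CG$ is Hopf \emph{if and only if} $\CG$ is Hopf and locally cocontinuous. So the route to creation followed in \cite{NS} cannot be widened. However, $\wt\CG$ is pre-Hopf for every Hopf $\CG$, and so our criterion always applies to base change.

The third and main result removes cocontinuity from the creation theorem. Theorem~\ref{thm:resolution} asks only that $\CG$ become cocontinuous along a resolution of the identity by central objects; the trivial resolution gives the result of \cite{NS}. Theorem~\ref{thm:main} shows that, if $\CV$ has \emph{enough probes}, then every Hopf comonad on $\CV$ admits such a resolution. This condition is on $\CV$ alone. It holds for the bases listed in the abstract and for every braided Grothendieck base generated by finitely presentable objects with duals. For Cauchy modules less is needed (Theorem~\ref{thm:cauchy}). Our resolutions imitate the Amitsur complex of faithfully flat descent, and the pairing used to find them is an abelian analogue of the self-duality of rigid stable categories \cite[Chapter 1, \S9]{GR}. For base change of Cauchy complete $\infty$-categories, in particular along functors with cocontinuous right adjoint, see \cite[\S3.3]{RZ}.

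It is natural to hope that Hopfness suffices over every base. Our fourth result, Theorem~\ref{thm:counter}, disproves this, even for bimodules over a commutative algebra in a symmetric Grothendieck category. We do not characterise all the bases over which Hopfness suffices. Nor do we know whether Hopfness on one side is enough in Theorem~\ref{thm:main}.

\section{Comonads, fusion operators and modules}\label{sec:review}

Here we fix notation and state what we use from \cite{NS}. In a bicategory $\CV$ the composite of $x:V\to V'$ and $y:V'\to V''$ is written $y\ox x$, and constraints are suppressed. We call $\CV$ \emph{locally cocomplete} when its hom categories have small colimits and $\ox$ preserves them in each variable. Monoidal categories are regarded as one-object bicategories. We do not distinguish $\Caten$ from its version in a larger universe.

A comonad $\CG$ on $\CV$ in $\Caten$ has a bicategory of coalgebras $\CW=\CV^\CG$ and a strict forgetful functor $\CU:\CW\to\CV$, written $W\mapsto W_0$ on objects \cite[\S3]{NS}. For each pair $W,W'$ there is an ordinary comonad on $\CV(W_0,W'_0)$ whose category of coalgebras is $\CW(W,W')$. We write $G$ for any of these comonads, $e$ for its counit, $d$ for its comultiplication, $Rx$ for the cofree coalgebra on $x$, and $\gamma_w$ for the coaction of a coalgebra $w$. We usually omit $\CU$ on morphisms. A monoidal comonad is the case where $\CV$ and $\CW$ have one object. If $\CV$ is locally cocomplete then so is $\CW$, and $\CU$ creates local colimits. We call $\CG$ \emph{locally cocontinuous} when every $G$, or equivalently every $R$, preserves small colimits.

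For $w\in\CW(W,W')$ and $x\in\CV(W'_0,W''_0)$, the \emph{left fusion operator}
\[
\phi_{x,w}:Gx\ox w\longrightarrow G(x\ox w)
\]
is the unique coalgebra morphism $Rx\ox w\to R(x\ox w)$ satisfying
\begin{equation}\label{eq:counit}
e_{x\ox w}\circ\phi_{x,w}=e_x\ox1 \ .
\end{equation}
Uniqueness shows that it is natural in $x$ and in the coalgebra $w$, and that, for a further coalgebra $w'$,
\begin{gather}
\phi_{x,1}=1 \ ,\qquad \phi_{x,w'\ox w}=\phi_{x\ox w',w}\circ(\phi_{x,w'}\ox1) \ ,\label{eq:mult}\\
\gamma_{w'\ox w}=\phi_{w',w}\circ(\gamma_{w'}\ox1) \ .\label{eq:coact}
\end{gather}
The comonad is \emph{left Hopf} when every $\phi_{x,w}$ is invertible. It is \emph{left pre-Hopf} when $\phi_{x,w}$ is invertible whenever $x$ underlies a coalgebra; by \eqref{eq:mult} it suffices to test $x=1$, as in \cite{BLV}. Reversing morphisms gives the right fusion operators $w\ox Gx\to G(w\ox x)$ and the right-handed notions. \emph{Hopf} means both left and right Hopf.

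Now let $\CV$ be locally cocomplete. A $\CV$-category $\CA$ has objects $A$ lying over objects $A_+$ of $\CV$, and homs $\CA_A^{A'}:A_+\to A'_+$; see \cite{BCSW}. A module $M:\CB\to\CA$ has components $M_B^A:B_+\to A_+$, with a left action of $\CA$ and a right action $\rho$ of $\CB$. For $N:\CE\to\CB$, the component $(M\ox_\CB N)_E^A$ of the composite is the colimit of the diagram $D_E^A(M,N)$ made up of the spans of actions
\[
M_B^A\ox N_E^B\longleftarrow M_{B'}^A\ox\CB_B^{B'}\ox N_E^B\longrightarrow M_{B'}^A\ox N_E^{B'} \ .
\]
We write $c_B$ for the coprojection at $M_B^A\ox N_E^B$ and often drop $A$ and $E$. This gives a bicategory $\Mod(\CV)$. It is the opposite of the bicategory $\CV\text{-}\mathrm{Mod}$ of \cite{NS}; our choice avoids the interchange of left and right which occurs there. A cone of modules which is a limit in each component is a limit of modules. The \emph{unit category} $\CI_V$ has one object, over $V$, with hom $1_V$. A \emph{Cauchy module} is a module $\CI_V\to\CB$ with a right adjoint.

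By \cite[Theorems 2.1 and 6.1]{NS}, the pseudofunctor
\[
\wt\CU:\Mod(\CW)\longrightarrow\Mod(\CV)
\]
which forgets coactions is comonadic. Its comonad $\wt\CG$ has the $\CW$-categories as objects. The module $\wt GM$ has components $GM_B^A$, right action $G\rho\circ\phi$, and dual left action; the counit and comultiplication are given componentwise. Write $\wt\phi$ for the left fusion operator of $\wt\CG$.

\begin{lemma}\label{lem:diagram}
Let $N:\CE\to\CB$ be a $\CW$-module and let $M:\CU\CB\to\CU\CA$ be a $\CV$-module. The fusion operators of $\CG$ form a morphism of diagrams $D(\wt GM,N)\to GD(M,N)$, natural in $M$, and
\begin{equation}\label{eq:tilde}
\wt\phi_{M,N}\circ c_B=Gc_B\circ\phi \ .
\end{equation}
If $\CG$ is left Hopf, then $\wt\phi_{M,N}$ is invertible if and only if $G$ preserves the colimit of each $D^A_E(M,N)$.
\end{lemma}
\begin{proof}
Compatibility with the edges given by the action on $N$ is naturality of $\phi$. Compatibility with the other edges follows from naturality, \eqref{eq:mult} and the formula for the action on $\wt GM$. The two sides of \eqref{eq:tilde} are coalgebra morphisms into a cofree coalgebra, and each has composite $c_B\circ(e\ox1)$ with the counit. So they agree. If $\CG$ is left Hopf then the morphism of diagrams is invertible, and \eqref{eq:tilde} identifies $\wt\phi_{M,N}$ with the comparison $\colim GD(M,N)\to G\colim D(M,N)$.
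\end{proof}

\section{A criterion for extension creation}

In this section $\CV$ is any bicategory. A 2-cell $\kappa:u\to k\ox v$ exhibits $k$ as a \emph{left extension} of $u$ along $v$ when, for every $x$, the assignment
\[
f\longmapsto\bar f=(f\ox1)\circ\kappa
\]
is a bijection from 2-cells $k\to x$ to 2-cells $u\to x\ox v$. When $u$ and $v$ are coalgebras, this left extension is \emph{created} if $u$ has a left extension along $v$ in $\CW$ which $\CU$ preserves. Left liftings are left extensions in $\CV^{\mathrm{op}}$.

\begin{theorem}\label{thm:criterion}
Let $\CG$ be left pre-Hopf, let $u:W\to W''$ and $v:W\to W'$ be coalgebras, and let $\kappa:u\to k\ox v$ exhibit a left extension in $\CV$. The following are equivalent:
\begin{itemize}
\item[(a)] the left extension is created;
\item[(b)] $k$ is a retract, in $\CV(W'_0,W''_0)$, of a coalgebra;
\item[(c)] $\phi_{k,v}$ is invertible;
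\item[(d)] $k$ is the limit of a diagram $(x_j)$ such that $G$ preserves the limit and each $\phi_{x_j,v}$ is invertible.
\end{itemize}
In this case exactly one coaction on $k$ makes $\kappa$ a coalgebra morphism, and with it $\kappa$ exhibits a left extension in $\CW$.
\end{theorem}
\begin{proof}
Call $x\in\CV(W'_0,W''_0)$ \emph{good} when $\phi_{x,v}$ is invertible. Coalgebras are good, and by naturality so are their retracts. Thus (a)$\Rightarrow$(b)$\Rightarrow$(c), while (c)$\Rightarrow$(d) is trivial.

For good $x$ and $f:k\to x$, define $f^\sharp:k\to Gx$ by
\[
\phi_{x,v}\circ\overline{f^\sharp}=G\bar f\circ\gamma_u \ .
\]
This operation has four properties:
\begin{itemize}
\item[(i)] $e_x\circ f^\sharp=f$;
\item[(ii)] $(gf)^\sharp=Gg\circ f^\sharp$ for any $g:x\to x'$ with $x'$ good;
\item[(iii)] for a coalgebra $x$, the 2-cell $\bar f$ is a coalgebra morphism if and only if $f^\sharp=\gamma_x\circ f$;
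\item[(iv)] $f^{\sharp\sharp}=d_x\circ f^\sharp$.
\end{itemize}
For (i), compose the defining equation with $e$ and use \eqref{eq:counit}. Property (ii) is naturality of $\phi$. For (iii), equation \eqref{eq:coact} gives $\gamma_{x\ox v}\circ\bar f=\phi_{x,v}\circ\overline{\gamma_xf}$. For (iv), both $G\bar f\circ\gamma_u$ and $\phi_{x,v}^{-1}$ are coalgebra morphisms. Hence so is $\overline{f^\sharp}:u\to Rx\ox v$, and (iii) applies to the coalgebra $Rx$.

Assume (d), with projections $p_j:k\to x_j$. By (ii) the $p_j^\sharp$ form a cone, so there is $s:k\to Gk$ with $Gp_j\circ s=p_j^\sharp$. By (i), $p_j\circ e_k\circ s=p_j$ for all $j$. So $e_ks=1$, which gives (b).

Assume (c) and put $\gamma_k=1_k^\sharp$. Then $e_k\gamma_k=1$ by (i), and $G\gamma_k\circ\gamma_k=\gamma_k^\sharp=d_k\circ\gamma_k$ by (ii) and (iv). So $\gamma_k$ is a coaction. By (iii) with $f=1_k$, it is the only coaction making $\kappa$ a coalgebra morphism. For a coalgebra $x$ and $f:k\to x$, property (ii) gives $f^\sharp=Gf\circ\gamma_k$. So (iii) says that $\bar f$ is a coalgebra morphism exactly when $f$ is. This proves (a) and the last sentence.
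\end{proof}

\begin{corollary}\label{cor:adjoint}
Let $\CG$ be left pre-Hopf, and let the coalgebra $v$ have a right adjoint $k$ in $\CV$. Then $v$ has a right adjoint in $\CW$ if and only if $k$ is a retract of a coalgebra.
\end{corollary}
\begin{proof}
Necessity holds since $\CU$ preserves adjunctions. For sufficiency, let $\eta:1\to k\ox v$ and $\varepsilon:v\ox k\to1$ be the unit and counit. Both $\eta$ and $v\ox\eta$ exhibit left extensions along $v$ in $\CV$. The theorem gives $k$ a coaction making $\eta$ a coalgebra morphism. Then $v\ox\eta$ is a coalgebra morphism, so by the last sentence of the theorem it exhibits a left extension in $\CW$. Since $(\varepsilon\ox v)\circ(v\ox\eta)=1_v$, it follows that $\varepsilon$ is a coalgebra morphism. The triangle identities hold in $\CW$ because they hold in $\CV$.
\end{proof}

\section{Hopfness of base change: a converse}

From now on $\CV$ is locally cocomplete. We determine which of the two Hopf properties passes from $\CG$ to $\wt\CG$.

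\begin{theorem}\label{thm:converse}
Let $\CG$ be a comonad on $\CV$ in $\Caten$.
\begin{itemize}
\item[(a)] If $\CG$ is left Hopf then $\wt\CG$ is left pre-Hopf.
\item[(b)] $\wt\CG$ is left Hopf if and only if $\CG$ is left Hopf and locally cocontinuous.
\end{itemize}
\end{theorem}
\begin{proof}
(a) The operators $\phi_{1,w}$ give an isomorphism $G1\ox\CU w\cong G\CU w$, natural in the coalgebra $w$. So $G\CU$ is cocontinuous, and $G$ preserves the colimit of any diagram of coalgebras and coalgebra morphisms. If $M$ and $N$ are both $\CW$-modules then $D(M,N)$ is such a diagram. Apply Lemma~\ref{lem:diagram}.

(b) The ``if'' part is \cite[Theorem 9.1]{NS}; it also follows from Lemma~\ref{lem:diagram}. Suppose $\wt\CG$ is left Hopf. For modules between unit categories $\wt\phi$ is $\phi$, so $\CG$ is left Hopf.

Fix $W,W'$ and a small category $J$. Let $\CB$ be the $\CW$-category whose objects are those of $J$, all lying over $W$, and whose homs are the copowers $\CB_i^j=J(j,i)\cdot1_W$. A module $M:\CU\CB\to\CI_{W'_0}$ is the same as a functor $M:J\to\CV(W_0,W'_0)$. Since $\phi$ is natural and $\phi_{x,1}=1$, the module $\wt GM$ is the functor $G\circ M$. Let $N:\CI_W\to\CB$ have all components $1_W$, with codiagonals as actions. Then $M\ox_\CB N=\colim M$ for every such $M$. By \eqref{eq:tilde}, $\wt\phi_{M,N}$ is the comparison $\colim GM\to G\colim M$. Hence $G$ preserves colimits of shape $J$.
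\end{proof}

\begin{corollary}\label{cor:retract}
Let $\CG$ be left Hopf and let $P:\CE\to\CA$ and $N:\CE\to\CB$ be $\CW$-modules. A left extension of $\wt\CU P$ along $\wt\CU N$ is created by $\wt\CU$ if and only if it is a retract of the underlying module of some $\CW$-module $\CB\to\CA$.
\end{corollary}
\begin{proof}
By part (a), Theorem~\ref{thm:criterion} applies to $\wt\CG$.
\end{proof}

\section{Central resolutions}

We now use condition (d) of Theorem~\ref{thm:criterion} to weaken cocontinuity.

A \emph{central object} $Z$ of $\CV$ is a pseudonatural transformation from the identity of $\CV$ to itself. It consists of morphisms $Z_V:V\to V$ and invertible 2-cells $x\ox Z_V\cong Z_{V'}\ox x$, natural in $x:V\to V'$ and compatible with composition and identities. Morphisms of central objects are modifications. In a braided monoidal category, the braiding makes all objects and morphisms central. We abbreviate $Z_{V'}\ox x$ to $Zx$.

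For a module $M:\CB\to\CA$, the morphisms $ZM_B^A$ form a module $ZM$. Its right action is $Z\rho$, and its left action first moves $Z$ past the hom of $\CA$. This construction is functorial in $Z$, and
\begin{equation}\label{eq:central}
D(ZM,N)=Z\,D(M,N) \ .
\end{equation}

\begin{definition}\label{def:resolution}
A \emph{central resolution} for $\CG$ is a cone $(1\to Z_j)$ on a small diagram of central objects such that, for all $W,W'$:
\begin{itemize}
\item[(R1)] for each $x\in\CV(W_0,W'_0)$, the cone $(x\to Z_jx)$ is a limit, and $G$ preserves it;
\item[(R2)] each endofunctor $x\mapsto G(Z_jx)$ of $\CV(W_0,W'_0)$ is cocontinuous.
\end{itemize}
\end{definition}

The cone consisting of the identity $1\to1$ is a central resolution exactly when $\CG$ is locally cocontinuous.

\begin{theorem}\label{thm:resolution}
Suppose $\CG$ admits a central resolution. If $\CG$ is left Hopf then $\wt\CU$ creates left extensions, and a $\CW$-module has a right adjoint whenever its underlying $\CV$-module does. If $\CG$ is right Hopf, the same holds for left liftings and left adjoints.
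\end{theorem}
\begin{proof}
Let $\CG$ be left Hopf, and let $K$ be a left extension of $\wt\CU P$ along $\wt\CU N$. By (R1), the cone $(K\to Z_jK)$ and its image under $\wt G$ are limits in each component, so they are limits of modules. By \eqref{eq:central} and (R2), $G$ preserves the colimit of $D(Z_jK,N)$. So $\wt\phi_{Z_jK,N}$ is invertible by Lemma~\ref{lem:diagram}. Since $\wt\CG$ is left pre-Hopf, Theorem~\ref{thm:criterion}(d) shows that $K$ is created.

A right adjoint of $\wt\CU N$ is a left extension of the identity along $\wt\CU N$. Hence it underlies a $\CW$-module, and Corollary~\ref{cor:adjoint} applies. The last sentence follows by reversing morphisms: since $x\ox Z\cong Z\ox x$ naturally in $x$ and $Z$, Definition~\ref{def:resolution} is self-dual.
\end{proof}

\begin{remark}\label{rem:moden}
The theorems of \cite{NS} are stated for the bicategories $\mathrm{Moden}(\CX,\CV)$, with $\CX$ any small bicategory. Theorems~\ref{thm:converse}(a) and~\ref{thm:resolution}, and hence Theorem~\ref{thm:main} below, hold in that generality. A component of a module is then a functor $h\mapsto M_B^A(h)$ on a hom category of $\CX$, and $\wt G$ and $Z$ act on its values. By the convolution formula, each value of $M\ox_\CB N$ is the colimit of a small diagram with vertices
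\[
M_B^A(h)\ox N_E^B(h'')\quad\text{and}\quad M_{B'}^A(h)\ox\CB_B^{B'}(h')\ox N_E^B(h'') \ ,
\]
whose edges come from the actions and from functoriality. With this diagram as $D(M,N)$, the proofs are unchanged.
\end{remark}

\section{Bases with enough probes}

In this section we find a single central resolution which serves for all Hopf comonads on a given base. For an object $V$, let $\Gamma=\Gamma_V$ be the functor on $\CV(V,V)$ represented by $1_V$. When the hom categories are additive, $\ox$ is additive in each variable since it preserves coproducts, and we regard $\Gamma$ as taking values in $\Ab$.

\begin{definition}\label{def:probes}
Suppose the hom categories of $\CV$ are abelian. A morphism $y:V'\to V$ is a \emph{probe} when $\Gamma(y\ox-):\CV(V,V')\to\Ab$ is exact and preserves coproducts. We say $\CV$ has \emph{enough probes} when:
\begin{itemize}
\item[(P1)] for each non-zero $x:V\to V'$ there is a probe $y$ with $\Gamma(y\ox x)\ne0$;
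\item[(P2)] there is a morphism $\iota:1\to Z$ of central objects such that every $\iota\ox x:x\to Zx$ is monic and every $\Gamma(Z_V\ox-):\CV(V,V)\to\Ab$ is cocontinuous.
\end{itemize}
\end{definition}

The key observation is that a Hopf comonad is self-adjoint for the pairing $\Gamma(y\ox x)$.

\begin{lemma}\label{lem:selfadjoint}
Suppose the hom categories of $\CV$ are additive. If $\CG$ is left Hopf then each $G$ is additive. If $\CG$ is Hopf then there are isomorphisms of abelian groups
\[
\Gamma(y\ox Gx)\cong\Gamma(Gy\ox x) \ ,
\]
natural in $x\in\CV(W_0,W'_0)$, for every $y\in\CV(W'_0,W_0)$.
\end{lemma}
\begin{proof}
For a set $S$, the operator $\phi_{x,S\cdot1}$ is the comparison $S\cdot Gx\to G(S\cdot x)$. Taking $S$ with zero and two elements, we see that $G$ preserves the zero object and the direct sums $x\oplus x$. So $G$ is additive.

If $\CG$ is Hopf, the left and right fusion operators are isomorphisms of coalgebras
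\[
R(y\ox Gx)\longleftarrow Ry\ox Rx\longrightarrow R(Gy\ox x) \ .
\]
Coalgebra morphisms $1_W\to Rz$ correspond naturally to elements of $\Gamma z$. This gives a bijection natural in $x$. It is additive because both sides are additive functors of $x$, so that their additions are induced by the codiagonal $x\oplus x\to x$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\CV$ has enough probes, then every Hopf comonad $\CG$ on $\CV$ in $\Caten$ admits a central resolution. Consequently $\wt\CU$ creates left extensions and left liftings, and a $\CV^\CG$-module has a left or right adjoint if and only if its underlying $\CV$-module does.
\end{theorem}
\begin{proof}
Let $q:Z\to Q$ be the componentwise cokernel of $\iota$. Whiskering preserves cokernels, so $Q$ is central. Put $Z'=Z\ox Q$ and $\delta=(\iota\ox Q)\circ q:Z\to Z'$. By (P2), both $x\to Zx$ and $Qx\to ZQx$ are monic, so the sequence
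\[
S(x):\qquad 0\longrightarrow x\xrightarrow{\ \iota\ }Zx\xrightarrow{\ \delta\ }Z'x
\]
is exact for every $x$. We claim that $\iota$, as a cone on the pair $\delta,0:Z\to Z'$, is a central resolution. We use the fact that, by (P1), the functors $\Gamma(y\ox-)$ with $y$ a probe jointly reflect isomorphisms and exactness of complexes.

For (R1), it remains to show that the complex $GS(x)$ is exact. Let $y$ be a probe. Lemma~\ref{lem:selfadjoint} and centrality of $\iota$ and $\delta$ give isomorphisms of complexes
\[
\Gamma\bigl(y\ox GS(x)\bigr)\cong\Gamma\bigl(Gy\ox S(x)\bigr)\cong\Gamma\bigl(S(Gy\ox x)\bigr) \ .
\]
The last is exact since $\Gamma$ is left exact. Hence $GS(x)$ is exact.

For (R2), we have likewise, naturally in $x$,
\[
\Gamma\bigl(y\ox G(Zx)\bigr)\cong\Gamma(Gy\ox Zx)\cong\Gamma(Z_{W_0}\ox Gy\ox x) \ .
\]
The last expression is cocontinuous in $x$ by (P2). Since $\Gamma(y\ox-)$ is also cocontinuous, it inverts the comparison
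\[
\colim_iG(Zx_i)\longrightarrow G(Z\colim_ix_i)
\]
for any small diagram $(x_i)$. This holds for every probe, so the comparison is invertible. Finally, $G(Z'x)=G(Z(Qx))$ is then cocontinuous in $x$ too.

The remaining assertions follow from Theorem~\ref{thm:resolution}.
\end{proof}

\begin{corollary}\label{cor:automatic}
If $\CV$ satisfies \emph{(P1)} and every $\Gamma_V$ is cocontinuous, then every Hopf comonad $\CG$ on $\CV$ is locally cocontinuous, and $\wt\CG$ is Hopf.
\end{corollary}
\begin{proof}
Take $Z=1$ in the proof above, and apply Theorem~\ref{thm:converse}(b) and its dual.
\end{proof}

\begin{example}\label{ex:modules}
The categories of modules and of $\mathbb Z$-graded modules over a commutative ring have enough probes. Take $Z=1$, and use the unit and its shifts as probes. Corollary~\ref{cor:automatic} applies, so over these bases the cocontinuity hypothesis of \cite{NS} is redundant for Hopf comonads.
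\end{example}

\begin{example}\label{ex:transfer}
Let $F:\CC\to\CC_0$ be a faithful, exact, strong monoidal functor between abelian bases, with $\CC$ braided. Suppose $F$ has a right adjoint $F_*$ for which the canonical morphisms $F_*y\ox x\to F_*(y\ox Fx)$ are invertible. If $\CC_0$ has enough probes, with $\iota:1\to Z$, then so does $\CC$. Indeed,
\[
\Gamma(F_*y\ox x)\cong\Gamma(y\ox Fx) \ ,
\]
so $F_*$ takes probes to probes, (P1) holds, and $\Gamma(F_*Z\ox-)$ is cocontinuous. Tensoring $1\to F_*1\to F_*Z$ with $x$ gives the composite of monomorphisms $x\to F_*Fx\to F_*(Z\ox Fx)$.

With Example~\ref{ex:modules}, this covers chain complexes over a commutative ring and comodules over a flat commutative Hopf algebroid. It also covers quasi-coherent sheaves on a quasi-compact algebraic stack with affine diagonal: take $F$ to be pullback to a smooth cover by an affine scheme.
\end{example}

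\begin{example}
A braiding is not needed. Let $\CC$ consist of the comodules over a Hopf algebra $H$, over a field, with bijective antipode. The regular coaction and the adjoint action make $H$ a Yetter--Drinfeld module, hence a central object $Z$, and the unit of $H$ is a central morphism $\iota$. By the fundamental theorem of Hopf modules, $\Gamma(Z\ox x)$ is naturally isomorphic to the underlying vector space of $x$. So (P2) holds, and $Z$ is a probe which witnesses (P1).
\end{example}

\begin{example}
Let $\CC$ consist of the modules over a sheaf $\CO$ of commutative rings on a compact Hausdorff space. Let $T$ be the sheaf of all integer-valued functions, continuous or not, and put $Z=T\ox_{\mathbb Z}\CO$. The stalks of $T$ are torsion free, and $\mathbb Z\to T$ splits on stalks. So $x\mapsto Zx=T\ox_{\mathbb Z}x$ is exact and $x\to Zx$ is monic. Each $Zx$ is a module over the soft sheaf of rings $T$, and so is soft \cite[II.3]{Go}. Therefore $\Gamma(Z\ox-)$ is exact and kills no non-zero sheaf. It preserves coproducts by compactness. So $\CC$ has enough probes.
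\end{example}

\begin{example}\label{ex:rigid}
Let $\CC$ be a braided Grothendieck base whose unit is finitely presentable and which is generated by objects with duals. Ind-completions of braided tensor categories are examples. We show that $\CC$ has enough probes by adapting Deligne's method of splitting epimorphisms \cite[\S7]{De}.

Objects with duals are finitely presentable. Choose a totally ordered family of epimorphisms $p_\lambda:a_\lambda\to1$, with $a_\lambda$ having a dual, in which every such epimorphism occurs infinitely often up to isomorphism. For a finite set $S$ of indices, let $a_S$ be the tensor product of the $a_\lambda$ with $\lambda\in S$. The $p_\lambda$ give epimorphisms $a_{S'}\to a_S$ for $S\subseteq S'$. Put $Z=\colim_Sa_S^\vee$, with $\iota$ the coprojection at $S=\emptyset$. Each $x\to a_S^\vee\ox x$ is monic since $a_S\to1$ is epic, so $x\to Zx$ is monic. The functor
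\[
\Gamma(Z\ox-)\cong\colim_S\CC(a_S,-)
\]
is left exact and preserves coproducts. To see that it is exact, take an epimorphism $x\to x'$ and a morphism $a_S\to x'$. Pulling back $a_S^\vee\ox x\to a_S^\vee\ox x'$ along the transpose $1\to a_S^\vee\ox x'$ gives an epimorphism onto $1$. As $1$ is finitely generated, some $p_\lambda$ with $\lambda\notin S$ factors through it. So $a_{S\cup\{\lambda\}}\to a_S\to x'$ lifts to $x$. This proves (P2). For $a$ with a dual, $Z\ox a^\vee$ is a probe, and $\Gamma(Z\ox a^\vee\ox x)$ contains $\CC(a,x)$. This proves (P1).
\end{example}

\begin{example}
On complexes of vector spaces, let $Gx$ be the subcomplex of cycles. On representations of an affine group scheme over a field, let $Gx=x^H$ for a normal subgroup scheme $H$. These are idempotent Hopf comonads, since $G(x\ox w)=Gx\ox w$ whenever $Gw=w$. The first is not right exact, and nor is the second when, for instance, the group is $H=\mathbb G_a$. In these cases $\wt\CG$ is not Hopf, by Theorem~\ref{thm:converse}. Nevertheless Theorem~\ref{thm:main} shows that $\wt\CU$ creates left extensions and left liftings.
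\end{example}

\section{Creation of Cauchy modules}

We say that $\wt\CU$ \emph{creates Cauchy modules} when a $\CW$-module $\CI_W\to\CB$ is Cauchy as soon as its underlying $\CV$-module is. For this weaker conclusion we need neither centrality nor right Hopfness. In this section $\Gamma$ may be regarded either as $\Set$-valued or, if the hom categories of $\CV$ are additive, as $\Ab$-valued.

\begin{theorem}\label{thm:cauchy}
Let $\CG$ be left Hopf. Suppose that for each $W$ there is a cone $(1\to z_j)$ on a small diagram in $\CV(W_0,W_0)$ such that:
\begin{itemize}
\item[(a)] for all $W'$ and $x\in\CV(W'_0,W_0)$, the cone $(x\to z_j\ox x)$ is a limit, and $G$ preserves it;
\item[(b)] each $\Gamma(z_j\ox-)$ is cocontinuous on $\CV(W_0,W_0)$.
\end{itemize}
Then $\wt\CU$ creates Cauchy modules.
\end{theorem}
\begin{proof}
Let $N:\CI_W\to\CB$ be a $\CW$-module whose underlying module has a right adjoint $K$. For modules $M:\CU\CB\to\CI_{W_0}$, morphisms $K\to M$ correspond naturally to elements of $\Gamma(M\ox_\CB N)$.

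The function $h\mapsto Gh\circ\gamma_1$ is a section of $\Gamma e:\Gamma Gz\to\Gamma z$, natural in $z$. In the additive case it is additive, by Lemma~\ref{lem:selfadjoint}. Composing it with the inverse of the isomorphism in Lemma~\ref{lem:diagram}, we get a morphism of diagrams
\[
\Gamma D(M,N)\longrightarrow\Gamma GD(M,N)\cong\Gamma D(\wt GM,N) \ .
\]
It is natural in $M$, and by \eqref{eq:counit} it is a section of the morphism induced by the counit of $\wt G$. If $\Gamma$ preserves the colimit of $D(M,N)$, it therefore induces a section
\[
\Gamma(M\ox_\CB N)\longrightarrow\Gamma(\wt GM\ox_\CB N)
\]
of $\Gamma(e\ox1)$, natural in such $M$. In other words, every $f:K\to M$ has a lifting $f^\flat:K\to\wt GM$ through $e$, natural in such $M$.

By (b), this applies to the modules $M=z_j\ox K$. The liftings of the morphisms $K\to z_j\ox K$ form a cone, which by (a) induces $s:K\to\wt GK$ with $es=1$. So $K$ is a retract of a coalgebra. Now use Theorem~\ref{thm:converse}(a) and Corollary~\ref{cor:adjoint}.
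\end{proof}

\begin{corollary}\label{cor:cauchy}
For left Hopf $\CG$, base change creates Cauchy modules in each of the following cases:
\begin{itemize}
\item[(i)] every $\Gamma_V$ is cocontinuous;
\item[(ii)] the hom categories of $\CV$ are abelian, each $G$ is left exact, and \emph{(P2)} holds for a family $\iota_V:1_V\to Z_V$ which need not be central.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), use the cone $1\to1$. For (ii), use the sequences $S(x)$ from the proof of Theorem~\ref{thm:main}; their exactness did not depend on centrality.
\end{proof}

\begin{example}
Case (i) covers the cartesian bases of simplicial sets and of small categories. It also covers presheaves, with values in $\Set$ or $\Ab$, on any small monoidal category under convolution. Over these bases, for every left Hopf comonad, the objects of the Cauchy completion of a $\CW$-category $\CB$ are the $\wt G$-coalgebras whose underlying modules lie in the Cauchy completion of $\CU\CB$.
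\end{example}

\section{Failure of creation for Hopf comonads}

Finally we show that Hopfness alone does not suffice over an arbitrary base. The simplest obstruction is that $G$ may fail to preserve coproducts.

\begin{example}
Let $\CC$ be the ordered set of subsets of a topological space $X$, with intersection as tensor product. The interior operator $G$ is a Hopf comonad; compare \cite[Example 7.4]{NS}. Suppose $O$ is open but not closed. Let $\CB$ have objects $0$ and $1$, with $\CB_0^1=\emptyset$ and all other homs $X$. Define modules $N$ and $K$ by
\[
N^0=X \ ,\quad N^1=O \ ,\quad K_0=X\setminus O \ ,\quad K_1=X \ .
\]
Then $K\ox_\CB N=X$ and $N^j\cap K_i\subseteq\CB_i^j$, so $K$ is right adjoint to $N$ over $\CC$. But $K_0$ is not open, so $N$ is not Cauchy over $\CC^G$.
\end{example}

That obstruction disappears if $\CB$ has one object, since composition of modules then uses only coequalizers. The next result shows that creation can fail even so.

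\begin{theorem}\label{thm:counter}
Let $\Bbbk$ be an algebraically closed field, let $\Pi$ be the free abelian group on symbols $g_a$ for $a\in\Bbbk$, and let $\CC$ be the symmetric monoidal category of all $\Bbbk$-linear representations of $\Pi$. There exist:
\begin{itemize}
\item[(a)] an idempotent, symmetric monoidal, Hopf comonad $G$ on $\CC$ which is left exact and preserves coproducts;
\item[(b)] a commutative monoid $L$ in $\CC^G$, and an $L$-bimodule $N$ which is an equivalence in $\Mod(\CC)$ but has neither adjoint in $\Mod(\CC^G)$.
\end{itemize}
Moreover, as a one-sided module, $N$ is Cauchy over $\CC$ but not over $\CC^G$.
\end{theorem}
\begin{proof}
(a) Call a vector $x$ of a representation $X$ \emph{polynomial} if there are $x^{(0)},\dots,x^{(n)}\in X$ with $g_ax=\sum_ia^ix^{(i)}$ for all $a\in\Bbbk$. Since $\Pi$ is abelian, the polynomial vectors form a subrepresentation $GX$. Since $\Bbbk$ is infinite, the $x^{(i)}$ are linear combinations of the $g_ax$. Hence $GX'=X'\cap GX$ for every subrepresentation $X'$ of $X$. It follows that $G$ is a left exact idempotent comonad, and it clearly preserves direct sums. Its coalgebras, the $X$ with $GX=X$, include the unit and are closed under tensor product. So $G$ is symmetric monoidal.

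For a coalgebra $Y$, the fusion operator is the inclusion $GX\ox Y\subseteq G(X\ox Y)$. By symmetry, Hopfness follows once we show that this is an equality. Take a non-zero polynomial vector
\[
z=\sum_{i=1}^mx_i\ox y_i
\]
with $y_1,\dots,y_m$ linearly independent. As the $y_i$ are polynomial, all the $g_ay_i$ lie in one finite-dimensional subspace $F$ of $Y$. In a basis of $F$, the vectors $g_ay_1,\dots,g_ay_m$ are the columns of $P(a)$, for a matrix $P$ over $\Bbbk[s]$. Each $g_a$ is invertible, so $P(a)$ has rank $m$ for every $a\in\Bbbk$. Thus the $m\times m$ minors of $P$ have no common root, and so generate the unit ideal of $\Bbbk[s]$. By Cramer's rule, each minor times the identity matrix is a left multiple of $P$. Hence $P$ has a left inverse over $\Bbbk[s]$. Its rows give linear forms $\lambda_i(a)$ on $F$, polynomial in $a$, with $\lambda_i(a)(g_ay_j)=\delta_{ij}$. Extend their coefficients to $Y$. Then
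\[
g_ax_i=(1\ox\lambda_i(a))(g_az)
\]
is polynomial in $a$. So each $x_i$ lies in $GX$, as required.

(b) Let $L$ be the field $\Bbbk(t)$ with trivial action of $\Pi$. Let $N$ and $K$ be the regular $L$-bimodule, with $g_a$ acting as multiplication by $t-a$ and by $(t-a)^{-1}$ respectively. Multiplication gives isomorphisms $K\ox_LN\cong L\cong N\ox_LK$ in $\Mod(\CC)$. Clearly $GN=N$. For non-zero $f\in K$, the vectors $g_af=f/(t-a)$ are linearly independent, so $GK=0$. Any adjoint of $N$ in $\Mod(\CC^G)$ would have underlying module $K$, which is impossible.

Finally, forget the right action on $N$ and the left action on $K$. The unit $\Bbbk\to L\cong K\ox_LN$ and the multiplication $N\ox K\to L$ exhibit $K$ as right adjoint to $N$ over $\CC$. Again $GK=0$ rules out a right adjoint over $\CC^G$.
\end{proof}

\begin{example}
Condition (P1) cannot be omitted from Theorem~\ref{thm:main}. In the notation of Theorem~\ref{thm:counter}, let $\CC'$ consist of triples $(E,X,\xi)$, where $E$ is a vector space with trivial action and $\xi:E\to X$ is a morphism of $\CC$. It is abelian and symmetric monoidal, with colimits and tensor product formed componentwise. Here $\Gamma(E,X,\xi)=E$ is cocontinuous, so (P2) holds with $Z=1$. Setting $G'(E,X,\xi)=(E,GX,\xi)$ defines a Hopf comonad, whose base change creates Cauchy modules by Corollary~\ref{cor:cauchy}(i).

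Consider the monoid $L'=(L,L,1)$, the left $L'$-module $N'=(0,N,0)$, and the object $P=(0,\Bbbk,0)$. All three are coalgebras. For a right $L'$-module $M=(E,X,\xi)$ we have natural bijections
\[
\CC'(P,M\ox_{L'}N')\cong\CC(\Bbbk,X\ox_LN)\cong\mathrm{Hom}_L(K,X)\cong\mathrm{Hom}_{L'}((0,K,0),M) \ .
\]
So $(0,K,0)$ is the left extension of $P$ along $N'$. It is non-zero and killed by $G'$, so it is not created. In particular, creation of Cauchy modules is strictly weaker than creation of left extensions.
\end{example}

\end{document}
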